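\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calB}{\mathcal B}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\calV}{\mathcal V}
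\newcommand{\tw}[1]{\langle #1\rangle}

\title[Direct summands of convolution fibers]{Uncompactified convolution fibers are direct summands of compactified ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E67, 14M15, 22E57}
\keywords{Affine flag varieties, convolution morphisms, cellular pavings, torsion in cohomology}

\begin{document}

\begin{abstract}
This article proves that the compactly supported cohomology of any fiber of an uncompactified convolution morphism for $\GL_n$, at any parahoric level, is up to shift and twist a direct summand of the cohomology of a fiber of a compactified convolution morphism for the Iwahori subgroup of $\GL_{n+2}$. This holds with integral coefficients. Two consequences are derived. Already for $\GL_4$, the number of punctured lines needed in the cells of a cellular paving of a compactified fiber is unbounded. For the single group $\GL_9$, every finite abelian group $A$ is a direct summand of the integral cohomology of a compactified fiber, attached to a tuple of total length $O(\log|A|)$.
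\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $G=\GL_n$ over a field $k$, with $n\geq 2$, let $W$ be its Iwahori--Weyl group, and let $\calP$ be a standard parahoric subgroup of the loop group. Each $w\in W$ gives a $\calP$-orbit $Y_\calP(w)$ in the partial affine flag variety $\Fl_\calP$, with closure $X_\calP(w)$. To a tuple $w_\bullet=(w_1,\dots,w_r)$ one attaches two convolution morphisms
\begin{align*}
p_{w_\bullet,\calP}&\colon Y_\calP(w_1)\,\widetilde\times\cdots\widetilde\times\, Y_\calP(w_r)\longrightarrow \Fl_\calP,\\
m_{w_\bullet,\calP}&\colon X_\calP(w_1)\,\widetilde\times\cdots\widetilde\times\, X_\calP(w_r)\longrightarrow \Fl_\calP.
\end{align*}
We call their reduced fibers over $k$-points \emph{uncompactified} and \emph{compactified fibers}, respectively. The \emph{total length} of $w_\bullet$ is $\sum_j\ell(w_j)$.

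Haines proved that fibers of both kinds have \emph{cellular pavings}, that is, pavings by varieties $\bbA^a\times\bbG_m^b$, where $\bbG_m=\bbA^1-\bbA^0$ \cite[Theorem~1.1, Corollary~1.2]{Hai25}. For uncompactified fibers the factors $\bbG_m$ are unavoidable. These fibers include the open Richardson varieties studied in \cite{Deo85} and the braid varieties of \cite{CGGS}, and their cohomology is complicated.

The compactified fibers are projective, and there were reasons to hope that they are much simpler. They are paved by affine spaces for Demazure morphisms \cite[Theorem~2.5.2]{dCHL18} and for minuscule convolutions in the affine Grassmannian \cite[Corollary~1.2]{Hai06}. The general question of affine pavings is raised in \cite[Remark~2.5.4]{dCHL18} and in the introduction of \cite{Hai25}. Closed Richardson varieties are a special case. For these, Gonzales, Le, and Lowen construct affine pavings in the toric case in Grassmannians \cite{GLL26}, and Anderson and Payne obtain linear pavings in general \cite{AP26}.

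We show that, on the level of cohomology, compactification simplifies nothing. Write $\calB$ for the standard Iwahori subgroup. Cohomology has coefficients $\Lambda=\bbZ$ if $k=\bbC$, or else $\Lambda=\bbZ_\ell$ or $\bbQ_\ell$ (see Section~\ref{notation}).

\begin{thm}\label{thmA}
Let $X$ be an uncompactified fiber for any standard parahoric subgroup of $\GL_n$. There exist a compactified fiber $\widetilde X$ for the Iwahori subgroup of $\GL_{n+2}$ and an integer $a\geq0$ such that
\[
R\Gamma_c(X,\Lambda)(-a)[-2a]\quad\text{is a direct summand of}\quad R\Gamma(\widetilde X,\Lambda).
\]
If $X$ comes from a finite partial flag variety of $\GL_n$, then $\widetilde X$ may instead be taken to come from the finite flag variety of some $\GL_N$.
\end{thm}

Thus any cohomological property which is stable under direct summands and the twists above, and which holds for all compactified fibers in type $A$, also holds for all uncompactified fibers. The Schubert varieties used to build $\widetilde X$ are very mild. Each is either a projective line or the Schubert divisor $X(4231)$ in the flag variety of $k^4$.

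The first consequence is that the class of cells in \cite[Corollary~1.2]{Hai25} cannot be reduced by bounding the number of punctured lines, even for a fixed group. The case $d=0$ excludes affine pavings.

\begin{cor}\label{corB}
Fix $N\geq4$ and any field $k$. For every $d\geq0$ there is a compactified fiber for the Iwahori subgroup of $\GL_N$ such that each of its cellular pavings has a cell $\bbA^a\times\bbG_m^b$ with $b>d$.
\end{cor}

The second consequence concerns torsion, again for a fixed group.

\begin{thm}\label{thmC}
Let $k=\bbC$. There is an absolute constant $c$ with the following property. For every nonzero finite abelian group $A$, there is a compactified fiber $\widetilde X$ for the Iwahori subgroup of $\GL_9$, attached to a tuple of total length at most $c\log|A|$, such that $A$ is a direct summand of $H^i(\widetilde X,\bbZ)$ for some $i$.
\end{thm}

In particular every prime is a torsion prime for $\GL_9$, and the largest torsion prime grows at least exponentially with the total length. This resembles Williamson's torsion explosion \cite{Wil17}, which concerns intersection cohomology of Schubert varieties for groups of growing rank.

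The proof of Theorem~\ref{thmA} has two ingredients. The first is a classical specialization from Schubert calculus (see \cite{KL72}). The lines meeting two skew lines in $\bbP^3$ form a smooth quadric surface, and this breaks into two planes when the two lines meet. The second Betti number drops from two to one. We show that, in a suitable family, the lost class splits off a constant sheaf extended by zero. In this way two closed Schubert conditions impose an open condition on a direct summand. The second ingredient is a splitting criterion for chains of lattices, in the spirit of Katz's Hodge--Newton decomposition \cite{Kat79}. It lets us attach such a quadric to every step of a gallery, while using the same two extra coordinates throughout.

The method has limits. We treat only general linear groups, and the number of factors defining $\widetilde X$ is not bounded. Moreover, although $X$ may have any parahoric level, $\widetilde X$ has Iwahori level. We prove nothing about compactified fibers in the affine Grassmannian, the setting of \cite[Question~3.9]{Hai06}.

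\subsection*{Leitfaden}
Section~\ref{notation} fixes notation. Section~\ref{review} reduces Theorem~\ref{thmA} to open subsets of fibers of Demazure morphisms. The two ingredients are established in Sections~\ref{quadric} and~\ref{splitting}, and are combined in Section~\ref{proofA}. Corollary~\ref{corB} follows in Section~\ref{proofB} from a computation of weights. In Section~\ref{proofC} we use the splitting criterion a second time, to realize certain torus bundles as fibers, and we deduce Theorem~\ref{thmC}.

\section{Notation}\label{notation}

A variety is a reduced separated $k$-scheme of finite type. Fibers and fiber products carry their reduced structure, and we describe them by their geometric points.

We use either sheaves of abelian groups in the classical topology, with $k=\bbC$ and $\Lambda=\bbZ$, or \'etale sheaves with $\Lambda\in\{\bbZ_\ell,\bbQ_\ell\}$ and $\ell$ invertible in $k$. In the \'etale case, $R\Gamma_c(X)=R\Gamma_c(X,\Lambda)$ denotes the direct image with compact supports on $\operatorname{Spec}k$, so it retains the Galois action. Put $\calK\tw a=\calK(-a)[-2a]$, and write $\calK\mid\calK'$ when $\calK$ is a direct summand of $\calK'$ in the derived category.

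Let $f\colon X'\to X$ be proper. By proper base change, a relation $\calK\mid Rf_*\Lambda$ persists under any pull-back. It also implies $R\Gamma_c(X,\calK)\mid R\Gamma_c(X')$. We have $\Lambda\mid Rf_*\Lambda$ if $f$ has a section or is an iterated projective bundle.

Put $K=k(\!(t)\!)$ and $\calO=k[\![t]\!]$, and let $e_1,\dots,e_N$ be the standard basis of $K^N$. The \emph{index} of a lattice $L\subset K^N$ is $[L]=\dim(L/L')-\dim(\calO^N/L')$, for any lattice $L'\subset L\cap\calO^N$. A \emph{chain} is a sequence of lattices $L=(L_m)_{m\in\bbZ}$ with
\[
L_{m-1}\subset L_m,\qquad [L_m]=m,\qquad L_{m+N}=t^{-1}L_m.
\]
Chains are the points of the neutral component of the affine flag variety $\Fl=\Fl_\calB$ of $\GL_N$. The base point $e$ is the \emph{standard chain}, given by $L_0=\calO^N$ and $L_m=L_{m-1}+\calO t^{-1}e_m$ for $1\leq m\leq N$.

Write $W=W_\aff\rtimes\Omega$, where $\Omega$ consists of the elements of length zero and $W_\aff$ has simple reflections $s_i$ for $i\in\bbZ/N$. The points $ve$ with $v\in W_\aff$ are the chains whose lattices are spanned by vectors of the form $t^be_m$. The relative position $\inv(g\calB,h\calB)$ is the $w\in W$ with $g^{-1}h\in\calB w\calB$. We write $W_\calP$ for the finite Weyl group of a standard parahoric $\calP$.

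A \emph{window} is an interval $[u,u']$ of integers with $0\leq u'-u\leq N$. Two chains \emph{agree outside} this window if $L_m=L'_m$ for $u'\leq m\leq u+N$. Equivalently, $\inv(L,L')$ lies in the symmetric group generated by $s_{u+1},\dots,s_{u'-1}$.

\section{Review of convolution fibers}\label{review}

Let $S_1,\dots,S_r$ be finite subsets of $W$ such that each $Y(S_j)=\bigcup_{w\in S_j}Y_\calB(w)$ is locally closed. For $v\in W$ define
\[
\calF(S_\bullet;v)=\{(L^0,\dots,L^r)\in\Fl^{r+1}\ :\ L^0=e,\ L^r=ve,\ \inv(L^{j-1},L^j)\in S_j\text{ for all }j\}.
\]
The choice $S_j=\{w:w\leq w_j\}$ gives the compactified fibers at Iwahori level. By equivariance, it is enough to consider fibers over points indexed by $W$.

\begin{dfn}
We call $\calF(S_\bullet;v)$ a \emph{double coset fiber} if each $S_j$ has the form $W_{\calP}\,w\,W_{\calP'}$, where $w$ and the standard parahorics $\calP,\calP'$ may depend on $j$. Its \emph{length} is $\sum_j\max_{w\in S_j}\ell(w)$. We call it a \emph{gallery fiber} if each $S_j$ is $\{s\}$ or $\{1,s\}$ for a simple reflection $s$.
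\end{dfn}

\begin{lem}\label{parahoric}
Let $X$ be the fiber of $p_{w_\bullet,\calP}$ over the image of $ve$, and put $S_j=W_\calP w_jW_\calP$. Then $R\Gamma_c(X)\mid R\Gamma_c(\calF(S_\bullet;v))$.
\end{lem}

\begin{proof}
The conditions on $L^1,\dots,L^{r-1}$ depend only on their images in $\Fl_\calP$. Hence $\calF(S_\bullet;v)\to X$ is a base change of $\Fl^{r-1}\to\Fl_\calP^{r-1}$, which is an iterated projective bundle.
\end{proof}

\begin{lem}\label{gallery}
For every nonempty double coset fiber $X$ there is a gallery fiber $X'$ of the same length with $R\Gamma_c(X)\mid R\Gamma_c(X')$. If the data defining $X$ lie in the finite Weyl group, so do those defining $X'$.
\end{lem}

\begin{proof}
Elements of $\Omega$ normalize $\calB$ and permute the standard parahorics. Moving them to the end of the sequence and absorbing them in $v$, we may assume that all $S_j$, and therefore $v$, lie in $W_\aff$.

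Consider one step $S=S_j=W_\calP wW_{\calP'}$, with $w$ its shortest element. The longest element of $S$ can be written $w^+=w_1ww_2$, with $w_1\in W_\calP$, $w_2\in W_{\calP'}$, and lengths adding. Choose reduced words for these three factors. Replace $S$ by the sequence which has $\{1,s\}$ for each letter $s$ of $w_1$ or $w_2$, and $\{s\}$ for each letter $s$ of $w$.

Let $T$ be a Schubert variety containing all possible values of $L^{j-1}$. Let $Z$ be the variety of sequences of chains which start in $T$ and follow the new steps. Remembering the two ends gives a morphism
\[
f\colon Z\longrightarrow Y=\{(L,L')\ :\ L\in T,\ \inv(L,L')\in S\}.
\]
This morphism is proper. To see this, compactify $Z$ by allowing $\{1,s\}$ at every step. At a boundary point, the two ends of the middle part are in some relative position $w'<w$. The two ends of the whole sequence then have relative position in $W_\calP w'W_{\calP'}$, which is disjoint from $S$. So $Z$ is the full preimage of $Y$ in the compactification.

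Both $Z$ and $Y$ are smooth over $T$ of relative dimension $\ell(w^+)$. Indeed, $Z$ is a tower of bundles with fibers $\bbA^1$ and $\bbP^1$, and $Y$ is a bundle with smooth irreducible fiber $\calP w\calP'/\calB$. Therefore $f^!\Lambda\cong\Lambda$, and we obtain
\[
\Lambda\longrightarrow Rf_*\Lambda\cong Rf_!f^!\Lambda\longrightarrow\Lambda .
\]
The morphism $f$ is an isomorphism over the dense open set where $\inv(L,L')=w^+$. The composite above is an endomorphism of a constant sheaf which is invertible on a dense open set, so it is invertible. Thus $\Lambda\mid Rf_*\Lambda$. Pull this back along $(L^{j-1},L^j)\colon X\to Y$, and then treat the remaining steps in the same way.
\end{proof}

\section{A family of quadric surfaces}\label{quadric}

Let $X$ be a variety with a vector bundle $\calV$ of rank two and line subbundles $l,l'\subset\calV$. Let $i\colon D\to X$ be the closed locus where $l=l'$, and let $j\colon U\to X$ be its complement. Form the rank four bundle
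\[
\mathcal E=\langle x\rangle\oplus\calV\oplus\langle y\rangle,
\]
where $\langle x\rangle$ and $\langle y\rangle$ are \emph{trivial} line bundles with generators $x$ and $y$. Let $q\colon Q\to X$ be the closed subvariety of the relative Grassmannian of planes $\pi\subset\mathcal E$ defined by
\begin{equation}\label{Qeq}
\pi\cap(\langle x\rangle+l)\neq0,\qquad \pi\cap(\langle y\rangle+l')\neq0 .
\end{equation}
Let $\widetilde q\colon\widetilde Q\to X$ be the variety of complete flags in $\mathcal E$ whose plane lies in $Q$.

\begin{prop}\label{key}
Each of $\Lambda$ and $j_!\Lambda\tw1$ is a direct summand of $R\widetilde q_*\Lambda$.
\end{prop}

\begin{proof}
As $\widetilde Q\to Q$ is an iterated projective bundle, it suffices to treat $q$. The plane $\langle x,y\rangle$ gives a section of $q$, so $\Lambda\mid Rq_*\Lambda$.

For a $\bbP^1$-bundle $P\to X$ contained in $Q$, restriction to $P$ followed by the trace map gives a morphism $\tr_P\colon Rq_*\Lambda\to\Lambda\tw1$. Its formation commutes with base change. Consider
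\[
P_0=\{\pi\ :\ l\subset\pi\subset\calV+\langle y\rangle\},\qquad
P_1=\{\pi\ :\ l'\subset\pi\subset\calV+\langle x\rangle\}.
\]
Both lie in $Q$, since two planes in a three-dimensional space have nonzero intersection. Put $\rho_0=\tr_{P_0}-\tr_{P_1}$.

We claim that $i^*\rho_0=0$. Over $D$, every plane containing $l=l'$ satisfies \eqref{Qeq}. Hence
\[
P_\tau=\{\pi\ :\ l\subset\pi\subset\calV+\langle\tau x+(1-\tau)y\rangle\},\qquad\tau\in\bbA^1,
\]
defines a $\bbP^1$-bundle over $D\times\bbA^1$ inside $q^{-1}(D)\times\bbA^1$. Writing $\pr\colon D\times\bbA^1\to D$ for the projection, its trace is a morphism
\[
\pr^*i^*Rq_*\Lambda\longrightarrow\pr^*\Lambda\tw1 .
\]
The functor $\pr^*$ is fully faithful on derived categories. So this morphism is pulled back from $D$, and its restrictions to $\tau=0$ and $\tau=1$ agree. This proves the claim.

By adjunction, the composite of $\rho_0$ with $\Lambda\tw1\to i_*\Lambda\tw1$ vanishes. The localization triangle then lifts $\rho_0$ to a morphism
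\[
\rho\colon Rq_*\Lambda\longrightarrow j_!\Lambda\tw1,\qquad j^*\rho=j^*\rho_0 .
\]

Over $U$ the two planes in \eqref{Qeq} are complementary, and therefore
\[
q^{-1}(U)=\bbP(\langle x\rangle+l)\times_U\bbP(\langle y\rangle+l').
\]
Here $P_0$ becomes $\{l\}\times\bbP(\langle y\rangle+l')$ and $P_1$ becomes $\bbP(\langle x\rangle+l)\times\{l'\}$. The hyperplane class of the second factor defines a morphism $\Lambda\tw1\to j^*Rq_*\Lambda$, and by adjunction a morphism $\iota\colon j_!\Lambda\tw1\to Rq_*\Lambda$. This class has degree one on the fibers of $P_0$ and degree zero on those of $P_1$. Hence $j^*(\rho\iota)$ is the identity. Since $j_!$ is fully faithful, $\rho\iota$ is the identity.
\end{proof}

\section{A splitting criterion for sequences of chains}\label{splitting}

Write $K^N=E^1\oplus\cdots\oplus E^c$, where the $E^a$ are spanned by consecutive blocks of the standard basis, and put $n_a=\dim E^a$. A \emph{pattern} is a function $p=(p^1,\dots,p^c)\colon\bbZ\to\bbZ^c$ with weakly increasing coordinates such that
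\[
\textstyle\sum_ap^a(m)=m,\qquad p(m+N)=p(m)+(n_1,\dots,n_c).
\]
For each $m$ there is exactly one $a$ with $p^a(m)>p^a(m-1)$. We call it the \emph{color} of the position $m$. A chain $L$ is \emph{split with pattern $p$} if there are chains $V^a$ in $E^a$, its \emph{components}, such that
\begin{equation}\label{spliteq}
L_m=V^1_{p^1(m)}\oplus\cdots\oplus V^c_{p^c(m)}\qquad\text{for all }m.
\end{equation}
The standard chain is split, and its components are standard.

\begin{dfn}
A \emph{move} $p\to p'$ with window $[u,u']$ is a pair of patterns which coincide on $[u',u+N]$, such that the colors of $u+1,\dots,u'$ are weakly increasing for $p$ and weakly decreasing for $p'$. A \emph{crossing} is a move with $u'=u+2$ which exchanges two different colors.
\end{dfn}

Suppose $p\to p'$ is a move, and $L,L'$ are split with patterns $p,p'$. As $m$ runs through $[u',u+N]$, the number $p^a(m)$ takes every value in $[p^a(u'),p^a(u)+n_a]$. This gives the following observation.

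\begin{lem}\label{components}
The chains $L$ and $L'$ agree outside $[u,u']$ if and only if, for every $a$, their components in $E^a$ agree outside $[p^a(u),p^a(u')]$. If the color $a$ occurs at most once among $u+1,\dots,u'$, the condition for $a$ says that the two components are equal. \qed
\end{lem}

The criterion says that splitting at the two ends of a sequence of moves forces splitting everywhere.

\begin{prop}\label{forced}
Let $p_0\to p_1\to\cdots\to p_h$ be moves. Let $L^0,\dots,L^h$ be chains such that $L^{j-1}$ and $L^j$ agree outside the window of the $j$-th move, for each $j$. If $L^0$ and $L^h$ are split with patterns $p_0$ and $p_h$, then every $L^j$ is split with pattern $p_j$.
\end{prop}

\begin{proof}
Fix $a$. Put $E'=E^1\oplus\cdots\oplus E^a$, let $\pr\colon K^N\to E'$ be the coordinate projection, and put $d_j=p_j^1+\cdots+p_j^a$. We claim that for all $j$ and $m$,
\begin{equation}\label{sandwich}
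[\pr L^j_m]\ \leq\ d_j(m)\ \leq\ [L^j_m\cap E'].
\end{equation}
Both are equalities for $j=0$ and $j=h$. When $m$ increases by one, each of the two indices in \eqref{sandwich} increases by zero or one.

We prove the right inequality by ascending induction on $j$. Let $[u,u']$ be the window of the $j$-th move. By periodicity and the induction hypothesis, only the case $u<m<u'$ needs proof. The lattices with subscripts $u$ and $u'$ do not change, so
\begin{align*}
[L^j_m\cap E']&\geq\max\bigl([L^j_u\cap E'],\ [L^j_{u'}\cap E']-(u'-m)\bigr)\\
&\geq\max\bigl(d_j(u),\ d_j(u')-(u'-m)\bigr)=d_j(m).
\end{align*}
The last equality holds because, after the move, the colors $\leq a$ occupy the highest positions of the window.

We prove the left inequality by descending induction. With the same window and $u<m<u'$,
\begin{align*}
[\pr L^{j-1}_m]&\leq\min\bigl([\pr L^{j-1}_{u'}],\ [\pr L^{j-1}_u]+(m-u)\bigr)\\
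&\leq\min\bigl(d_{j-1}(u'),\ d_{j-1}(u)+(m-u)\bigr)=d_{j-1}(m),
\end{align*}
because, before the move, the colors $\leq a$ occupy the lowest positions of the window.

Since $L^j_m\cap E'\subset\pr L^j_m$, \eqref{sandwich} shows that these two lattices are equal and have index $d_j(m)$. So $L^j_m$ is stable under $\pr$. Letting $a$ vary, we find that $L^j_m$ is the direct sum of its intersections with the $E^a$, and that these have indices $p_j^a(m)$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{proofA}

\subsection{Attaching a quadric to each step of a gallery}

Fix simple reflections $s_{i_1},\dots,s_{i_r}$ and an element $v\in W_\aff$ for $\GL_n$. Consider the fiber of the Demazure morphism
\[
X=\calF(\{1,s_{i_1}\},\dots,\{1,s_{i_r}\};v),
\]
and write its points as $(V^0,\dots,V^r)$. For each $j$, writing $i=i_j$, we have bundles on $X$ given by
\[
\calV_j=V^j_{i+1}/V^j_{i-1},\qquad l_j=V^{j-1}_i/V^j_{i-1},\qquad l'_j=V^j_i/V^j_{i-1}.
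\]
The locus $D_j$ where $l_j=l'_j$ is the locus where $V^{j-1}=V^j$. Let $\widetilde Q_j\to X$ be the family which Section~\ref{quadric} attaches to $(\calV_j,l_j,l'_j)$, and put
\[
\widetilde X=\widetilde Q_1\times_X\cdots\times_X\widetilde Q_r .
\]

\begin{prop}\label{realize}
The variety $\widetilde X$ is isomorphic to a compactified fiber for the Iwahori subgroup of $\GL_{n+2}$, of total length at most $(2n+10)r$. If $v$ and all $s_{i_j}$ lie in the finite Weyl group, then $\widetilde X$ is also isomorphic to a compactified fiber for the finite flag variety of $\GL_{n+2r}$.
\end{prop}

\begin{proof}
Use three colors, with $(n_1,n_2,n_3)=(1,n,1)$. A \emph{quadric move of type $i$} is a move with window $[u,u+4]$ which changes the colors $(1,2,2,3)$ into $(3,2,2,1)$ and satisfies $p^2(u+2)\equiv i \pmod n$.

\emph{Step 1: the moves.} Picture the positions modulo $n+2$ as beads on a necklace, and give a bead of color $2$ at position $m$ the label $p^2(m)\in\bbZ/n$. A crossing can always move the bead of color $1$ up by one place, or the bead of color $3$ down by one place. The labels and cyclic order of the beads of color $2$ are unaffected. In at most $n$ crossings, bring the bead of color $3$ directly above the bead labeled $i+1$. In at most $n$ more, bring the bead of color $1$ directly below the bead labeled $i$. A quadric move of type $i$ is now possible.

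Starting from the pattern $p_0$ of the standard chain, we obtain in this way a sequence $p_0\to\cdots\to p_h$. It consists of quadric moves of types $i_1,\dots,i_r$, in this order, and at most $2nr$ crossings.

\emph{Step 2: the tuple.} To a crossing with window $[u,u+2]$ attach the element $s_{u+1}$. To a quadric move with window $[u,u+4]$ attach \emph{two} copies of
\[
z=s_{u+1}s_{u+2}s_{u+3}s_{u+2}s_{u+1}.
\]
This is the permutation $4231$ of the window. Thus $\inv(L,L')\leq z$ if and only if $L$ and $L'$ agree outside the window and the planes $L_{u+2}/L_u$ and $L'_{u+2}/L_u$ have nonzero intersection. Let $\widetilde w_\bullet$ be the resulting tuple. Its total length is at most $(2n+10)r$. Let $\widetilde ve$ be the split chain with pattern $p_h$ whose component in $E^2=K^n$ is $ve$ and whose other components are standard.

\emph{Step 3: the fiber.} Take a point of the fiber of $m_{\widetilde w_\bullet,\calB}$ over $\widetilde ve$. For each quadric move, set aside the chain between the two copies of $z$, which we call the \emph{middle chain}. The remaining chains satisfy the hypotheses of Proposition~\ref{forced}, so they are split with patterns $p_0,\dots,p_h$.

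By Lemma~\ref{components}, their components in $E^1$ and $E^3$ are standard. The component in $E^2$ is unchanged by a crossing, and changes by a relative position in $\{1,s_i\}$ under a quadric move of type $i$. So these chains determine a point $(V^0,\dots,V^r)$ of $X$. Conversely, by the same lemma, every point of $X$ yields such chains through \eqref{spliteq}, and they satisfy the conditions attached to the crossings.

It remains to describe the middle chains. Let $L$ and $L'$ be the chains before and after the $j$-th quadric move. After multiplying by fixed powers of $t$, we have
\[
L_{u+4}/L_u=\langle x\rangle\oplus\calV_j\oplus\langle y\rangle,\qquad
L_{u+2}/L_u=\langle x\rangle+l_j,\qquad
L'_{u+2}/L_u=\langle y\rangle+l'_j .
\]
Here $\langle x\rangle$ and $\langle y\rangle$ are successive quotients of the standard chains in $E^1$ and $E^3$, so they are trivial line bundles on $X$. By Step 2, a middle chain is the same thing as a complete flag in $L_{u+4}/L_u$ whose plane satisfies \eqref{Qeq}. The middle chains of different moves are chosen independently.

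Formula \eqref{spliteq} therefore defines a morphism from $\widetilde X$ onto the fiber. It is a proper monomorphism, hence a closed immersion. It is surjective and the fiber is reduced, so it is an isomorphism.

\emph{Step 4: the finite case.} Take instead $(n_1,n_2,n_3)=(r,n,r)$, and use only windows inside $[0,n+2r]$. We arrange that after $j$ rounds the colors of $1,\dots,n+2r$ read
\[
1^{r-j}\,3^j\,2^n\,1^j\,3^{r-j}.
\]
In the next round, use crossings to raise the last bead of $1^{r-j}$, and to lower the first bead of $3^{r-j}$, until they enclose the required pair of color $2$. Perform the quadric move. Then let each of the two beads cross the remaining beads of color $2$. No window contains two beads of color $1$ or two of color $3$, so Steps 2 and 3 apply unchanged.
\end{proof}

\subsection{The direct summand}

By Lemma~\ref{parahoric}, the following statement implies Theorem~\ref{thmA}.

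\begin{thm}\label{general}
Let $Y$ be a double coset fiber of length $r$ for $\GL_n$. There are an integer $a\geq0$ and a compactified fiber $\widetilde X$ for the Iwahori subgroup of $\GL_{n+2}$, of total length at most $(2n+10)r$, such that
\[
R\Gamma_c(Y)\tw a\mid R\Gamma(\widetilde X).
\]
If the data defining $Y$ lie in the finite Weyl group, then $\widetilde X$ is also a compactified fiber for the finite flag variety of $\GL_{n+2r}$.
\end{thm}

\begin{proof}
We may assume $Y$ is nonempty and, by Lemma~\ref{gallery}, that it is a gallery fiber. Then $Y=X-\bigcup_{j\in J}D_j$, with $X$ as above and $J\subset\{1,\dots,r\}$. Let $f\colon\widetilde X\to X$ be the projection. The K\"unneth formula for proper morphisms gives
\[
Rf_*\Lambda\cong R\widetilde q_{1*}\Lambda\otimes^L\cdots\otimes^LR\widetilde q_{r*}\Lambda .
\]
Apply Proposition~\ref{key} to each factor. For $j\notin J$ select the summand $\Lambda$. For $j\in J$ select the extension by zero of $\Lambda\tw1$ from $X-D_j$. The tensor product of the selected summands is the extension by zero of $\Lambda\tw{|J|}$ from $Y$. Since $X$ is projective, we obtain $R\Gamma_c(Y)\tw{|J|}\mid R\Gamma(\widetilde X)$. Proposition~\ref{realize} finishes the proof.
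\end{proof}

\begin{rmk}
For a small example take $n=r=2$, $i_1=i_2=1$, $v=s_1$, and $J=\{1,2\}$. Then $X=\bbP^1$ and $Y=\bbG_m$. Step 4 gives the tuple $(z,z,s_1,s_5,z,z)$ in $S_6$, where $z$ is the transposition $(2\;5)$. The variety $\widetilde X$ is the fiber over the coordinate flag with ordered basis $e_5,e_6,e_4,e_3,e_1,e_2$. The group $H^1_c(\bbG_m)=\Lambda$ contributes a direct summand $\Lambda(-2)$ to $H^5(\widetilde X)$.
\end{rmk}

\section{Proof of Corollary~\ref{corB}}\label{proofB}

Take $\Lambda=\bbQ_\ell$. Our fibers are defined over the prime field, and any paving descends to a finitely generated field. So we may assume that $k$ is finitely generated and use Deligne's weights \cite{Del80}. For a nonempty variety $Z$ put
\[
\delta(Z)=\max\{\,i-w\ :\ \text{the weight $w$ occurs in }H^i_c(Z)\,\}.
\]
Then $\delta(\bbA^a\times\bbG_m^b)=b$. By the long exact sequences of a paving, $\delta(Z)$ is at most the largest value of $\delta$ on the cells. The operation $\tw a$ raises degrees and weights by the same amount. By Theorem~\ref{general} with $n=N-2$, it therefore suffices to find gallery fibers $Y$ for $\GL_n$ with $\delta(Y)$ arbitrarily large.

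Take $r\geq2$, a simple reflection $s$, all $S_j=\{s\}$, and $v=s$. Then
\[
Y=\{(z_0,\dots,z_r)\in(\bbP^1)^{r+1}\ :\ z_0=0,\ z_r=\infty,\ z_{j-1}\neq z_j\text{ for all }j\}.
\]
This is the complement in $(\bbP^1)^{r-1}$ of the divisors $D_j=\{z_{j-1}=z_j\}$. The intersection $D_J=\bigcap_{j\in J}D_j$ is isomorphic to $(\bbP^1)^{r-1-|J|}$ if $|J|<r$, and is empty if $|J|=r$. In the spectral sequence
\[
E_1^{a,b}=\bigoplus_{|J|=a}H^b(D_J)\Longrightarrow H_c^{a+b}(Y),
\]
row $b$ is pure of weight $b$. Row zero is the augmented cochain complex of a simplex with $r$ vertices, with its last term removed. Its cohomology is one-dimensional and lies in degree $r-1$. So the weight zero occurs in $H^{r-1}_c(Y)$, and $\delta(Y)\geq r-1$. Take $r=d+2$. \qed

\section{Application to torsion: proof of Theorem~\ref{thmC}}\label{proofC}

Let $k=\bbC$. By Theorem~\ref{general}, it suffices to construct a double coset fiber $Y$ for $\GL_7$, of length $O(\log|A|)$, such that $A$ is the torsion subgroup of some $H^i_c(Y,\bbZ)$.

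\subsection{Torus bundles as double coset fibers}

Let $\Phi_0,\dots,\Phi_h$ be complete flag varieties, where $\Phi_j$ is that of $\bbC^4$ for even $j$ and that of $\bbC^3$ for odd $j$. Put $\Phi=\prod_j\Phi_j$, and let $\mathcal L_{j,a}$ be the $a$-th successive quotient of the universal flag on $\Phi_j$. A \emph{marking} is any set $M$ of triples $(j,a,a')$ with $1\leq j\leq h$, where $a$ indexes a quotient on $\Phi_{j-1}$ and $a'$ one on $\Phi_j$. Let $Y_M\to\Phi$ be the fiber product of the $\bbG_m$-torsors
\[
\operatorname{Isom}(\mathcal L_{j-1,a},\mathcal L_{j,a'}),\qquad (j,a,a')\in M.
\]

\begin{lem}\label{torus}
For $h\geq1$, the variety $Y_M$ is isomorphic to a double coset fiber for $\GL_7$ of length at most $30h+15$.
\end{lem}

\begin{proof}
Use two colors, with $(n_1,n_2)=(4,3)$. Call $p$ a \emph{block pattern at $u$} if $p(u)\in4\bbZ\times3\bbZ$ and the colors of $u+1,\dots,u+7$ are $1111222$. The standard chain has a block pattern at $0$. We use two operations on block patterns.

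A \emph{reset} of color $1$ is the move $p\to p$ with window $[u,u+4]$. A reset of color $2$ is the move $p\to p$ with window $[u+4,u+7]$. To a reset we attach one step, whose set $S$ is the symmetric group of the window.

A \emph{pass} is a sequence of twelve crossings which turns $1111222$ into $2221111$. The result is a block pattern at $u+3$. Each of the four beads of color $1$ crosses each of the three beads of color $2$ exactly once. To a crossing with simple reflection $s$ we attach either the single step $\{s\}$, or, if the crossing is \emph{marked}, the two steps $\{s\},\{s\}$.

Begin with a reset of color $1$. For $j=1,\dots,h$, reset color $2$ if $j$ is odd and color $1$ if $j$ is even, and then perform a pass. In this $j$-th pass, mark the crossings of the pairs of beads specified by the triples $(j,a,a')\in M$. Finish by resetting both colors. As endpoint take the split chain with the final pattern and standard components. Each reset has length at most $6$, each pass at most $24$, and the last two resets have length $9$ together. This gives the stated bound.

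Take a point of this fiber, and set aside the middle chain of each marked crossing. By Proposition~\ref{forced}, the remaining chains are split. By Lemma~\ref{components}, their two components always contain the standard lattices $\calO^4$ and $\calO^3$, and so amount to complete flags in $\bbC^4$ and $\bbC^3$. A pass leaves both flags unchanged, while a reset replaces one of them by an arbitrary flag. The last two resets must produce the standard flags. The other resets therefore choose an arbitrary point of $\Phi$.

At the crossing $(j,a,a')$, the quotient of the two lattices bounding the window is $\mathcal L_{j-1,a}\oplus\mathcal L_{j,a'}$. The chains before and after the crossing give its two coordinate lines. If the crossing is unmarked, there is no further condition. If it is marked, the middle chain is any line different from both coordinate lines, that is, the graph of an isomorphism. As in Proposition~\ref{realize}, this description identifies the reduced fiber with $Y_M$.
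\end{proof}

Let $\Gamma_M$ be the abelian group with generators $\xi_{j,a}$, one for each $\mathcal L_{j,a}$, and relations
\begin{equation}\label{relations}
\textstyle\sum_a\xi_{j,a}=0\quad(0\leq j\leq h),\qquad \xi_{j-1,a}=\xi_{j,a'}\quad((j,a,a')\in M).
\end{equation}

\begin{lem}\label{H2}
The torsion subgroups of $H_c^{|M|+2}(Y_M,\bbZ)$ and $\Gamma_M$ are isomorphic.
\end{lem}

\begin{proof}
Hermitian metrics give $Y_M\cong Y_0\times\mathbb R^{|M|}$, where $Y_0\to\Phi$ is a principal bundle for a compact torus. As $Y_0$ is compact, $H_c^{|M|+2}(Y_M)=H^2(Y_0)$.

The space $\Phi$ is simply connected. The group $H^2(\Phi)$ is generated by the classes $c_1(\mathcal L_{j,a})$, subject to the first family of relations in \eqref{relations}. The transgression $\bbZ^M\to H^2(\Phi)$ is given by the Chern classes of the torsors, so its cokernel is $\Gamma_M$. The Serre spectral sequence now gives an exact sequence
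\[
0\longrightarrow\Gamma_M\longrightarrow H^2(Y_0)\longrightarrow\textstyle\bigwedge^2\bbZ^M .
\]
The last group is torsion-free, and the lemma follows.
\end{proof}

\subsection{Choice of the marking}

First suppose $A=\bbZ/m$ with $m\geq2$. We build $M$ by adding one factor $\Phi_j$ at a time. Suppose we identify each new generator except the last with exactly one generator of the previous factor. Then \eqref{relations} merely eliminates the new generators, and the group is unchanged. As long as we proceed in this way, the group remains $H^2(\Phi_0)\cong\bbZ^3$, in which $g=\xi_{0,1}$ belongs to a basis.

Suppose that $j$ is even and that the elements $\xi_{j,a}$ include $g$ and $bg$ for some integer $b$. This holds for $j=0$ with $b=1$. We choose the next marks so that
\[
(\xi_{j+1,1},\xi_{j+1,2},\xi_{j+1,3})=\bigl(g,\ bg,\ -(b+1)g\bigr).
\]
After this, we can arrange that $(\xi_{j+2,1},\dots,\xi_{j+2,4})$ is either of
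\[
\bigl(g,\ -(b+1)g,\ -(b+1)g,\ (2b+1)g\bigr),\qquad\bigl(g,\ g,\ -(b+1)g,\ (b-1)g\bigr).
\]
So two further factors replace $b$ by $2b+1$ or by $b-1$, as we wish, and four replace it by $2b$. Following the binary expansion of $m+1$, we reach $b=m+1$ at some even $j\leq4\log_2(m+1)$.

Now add one last factor, and identify $\xi_{j+1,1}$ with both $\xi_{j,1}=g$ and $\xi_{j,4}=(m+1)g$. This imposes the relation $mg=0$ and adds one free generator. Hence $\Gamma_M\cong\bbZ/m\oplus\bbZ^3$.

In general write $A=\bigoplus_i\bbZ/m_i$ with all $m_i\geq2$. Each of the sequences just constructed has an even number of factors, so we may concatenate them, with no marks between consecutive sequences. The resulting group $\Gamma_M$ has torsion subgroup $A$, and
\[
h+1\leq\sum_i\bigl(4\log_2(m_i+1)+2\bigr)\leq10\log_2|A| .
\]
By Lemmas~\ref{torus} and~\ref{H2}, $Y_M$ is the required double coset fiber. The torsion subgroup of a finitely generated abelian group is a direct summand, so Theorem~\ref{general} with $n=7$ completes the proof. \qed

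\end{document}
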